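# Irreducible tensor products for the finite symplectic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all irreducible tensor products of cross-characteristic representations of Sp₂ₙ(q) for q = 2, 3, 5, where n ≥ 2, and n ≥ 4 if q = 2. These are the three fields left open by the work of Magaard–Tiep and Navarro–Tiep. The proof transfers Morotti's method for covers of symmetric groups to groups generated by transvections.

## 1. Introduction

Let G = Sp₂ₙ(q), and let k be an algebraically closed field of characteristic ℓ ≥ 0 not dividing q. When is the tensor product of two nontrivial irreducible kG-modules irreducible? The question arises in the Aschbacher–Scott programme on maximal subgroups of classical groups.

**Previous results.** For alternating and symmetric groups and their covers, the classification was completed by Morotti [M1, M2]. For groups of Lie type in cross characteristic, the main results are due to Magaard–Tiep [MT], Kleshchev–Tiep [KT] (special linear groups) and Navarro–Tiep [NT]. For symplectic groups these results show that an irreducible product forces q ∈ {2, 3, 5}, and that one factor is a Weil module if q = 5. Infinite families of examples are known over each of the three fields [MT, GT, GMT]. To my knowledge, no classification was known over any of them.

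**The result.** Let U be an anisotropic quadratic space over F_q. For odd q we allow the two lines and the plane, and for q = 2 only the plane. For ℓ ≠ 2 we define in §2 quotients Θ^±(U) of the Weil module attached to U. Their dimensions are

$$\frac{q^n\pm1}{2}\quad(U\text{ a line}),\qquad \frac{(q^n\pm1)(q^n\pm q)}{2(q+1)}\quad(U\text{ the plane}).$$

Put L^±(U) = Θ^±(U), with one exception: if q = 2 and ℓ = 3, then L⁺(U) is the quotient of Θ⁺(U) by a one-dimensional trivial submodule.

**Theorem.** *Let q ∈ {2, 3, 5} and n ≥ 2, with n ≥ 4 if q = 2. Let V, W be nontrivial irreducible kSp₂ₙ(q)-modules. Then V⊗W is irreducible if and only if ℓ ≠ 2 and, up to order, V ≅ L⁺(U) and W ≅ L⁻(U′), where*

- *q = 2, and U and U′ are both the plane (one product); or*
- *q = 3, and at least one of U, U′ is a line (eight products); or*
- *q = 5, and U = U′ is a line (two products).*

What is new is that this list is complete and valid in every cross characteristic. I do not claim priority for individual examples. Together with [MT, NT], the theorem settles the problem for all Sp₂ₙ(q) with n ≥ 2, other than Sp₄(2) and Sp₆(2), whose ordinary and modular character tables are known.

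**The method.** Morotti [M1], building on work of Bessenrodt and Kleshchev, uses short cycles to map a permutation module into End_k(V) and End_k(W). If both maps are nonzero on a polytabloid, then V⊗W has a nonscalar endomorphism. Branching to small groups shows which modules escape this test.

We replace cycles by transvections, and polytabloids by Fourier coefficients along a Lagrangian. Here the two maps can cancel. Cancellation forces a Fourier relation on the transvections, which we analyse by descent in n. The use of root subgroups and of ranks of quadratic forms follows Howe and [MT, GMST, GT].

## 2. Preliminaries

From now on q ∈ {2, 3, 5}, and ψ: F_q → k^× is a nontrivial additive character. Let E be the natural symplectic space. Define

$$t_v(e)=e+\langle e,v\rangle v,\qquad \sigma(u,v)(e)=e+\langle e,u\rangle v+\langle e,v\rangle u\quad(u\perp v).$$

Then $t_{cv}=t_v^{c^2}$, and for v, v′ ⊥ u,

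$$t_{u+v}=t_ut_v\,\sigma(u,v),\qquad \sigma(u,v)\sigma(u,v')=\sigma(u,v+v')\,t_u^{\langle v',v\rangle}.\tag{1}$$

**Weights.** Write E = X ⊕ Y with X, Y Lagrangian, and identify Y with X\* by y(x) = ⟨y,x⟩. The stabilizer of X is P = Q ⋊ GL(X), where Q = ⟨t_x : x ∈ X⟩. The characters of Q correspond to the quadratic forms β on X, by t_x ↦ ψ(β(x)).

Those occurring in a module V are its *weights*. We write V_β for the weight space and e_β for the projection onto it. Put g(β) = Σ_{x∈X} ψ(β(x)). The radical of β is {u : β(x+u) = β(x) for all x}, and its codimension is the rank of β.

**Small modules.** Fix 0 ≠ u ∈ X and a hyperbolic plane H spanned by u and a vector of Y. Put E′ = H^⊥ and Q_u = ⟨t_u, σ(u,v) : v ∈ E′⟩. The fixed space V° of t_u decomposes as

$$V^\circ=\bigoplus_{w\in E'}V[w],$$

where σ(u,v) acts on V[w] as ψ(⟨v,w⟩). Call V *small* if V° = V[0], and *large* otherwise. By (1) and conjugacy, V is small exactly when every weight is anisotropic modulo its radical. Such weights have rank at most 2.

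**Weil modules.** Let (U,N) be a nondegenerate quadratic space with polar form ( , ). The Weil module ω_U has a basis δ_f, for f ∈ Hom(X,U). For x ∈ X, 0 ≠ y ∈ Y and b ∈ F_q^×,

$$t_x\delta_f=\psi(N(f(x)))\,\delta_f,\qquad t_y^b\delta_f=\gamma_b\sum_{a\in U}\psi(-N(a)/b)\,\delta_{f+ya},\tag{2}$$

where γ_b = |U|⁻¹ Σ_a ψ(bN(a)). These are the standard Schrödinger formulas [Gé]. For q = 2 and U the anisotropic plane, they describe the restriction of the Weil module of GU₂ₙ(2). We have ω_{U⊥U′} = ω_U ⊗ ω_{U′}, and O(U) permutes the δ_f and commutes with G.

Let U be anisotropic, ℓ ≠ 2 and ε = ±1. Define Θ^ε(U) to be the quotient of ω_U by the relations δ_{sf} = εδ_f, for all reflections s ∈ O(U). By Witt's theorem:

- the weights of Θ⁺(U) are the forms N∘f, each with multiplicity one;
- the weights of Θ⁻(U) are those N∘f of rank dim U, each with multiplicity one.

So these modules are small. The weights of Θ⁻(U) form one GL(X)-orbit, so Θ⁻(U) is irreducible. For odd q, the same holds for the reduction modulo 2 of the complex module Θ⁻(U).

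If U is a line, then ω_U = Θ⁺(U) ⊕ Θ⁻(U) is the usual decomposition into irreducible Weil modules, and End_k(ω_U) is the permutation module k[E].

**Lemma 1.** *If V, W are irreducible and End_G(V⊗W) = k, then V⊗W is irreducible.*

*Proof.* Each element of G is inverted by a similitude of multiplier −1 [Wo, Go]. Hence duality, twisted by such a similitude, fixes every irreducible module, and so it fixes V⊗W. A proper irreducible submodule of V⊗W would therefore also be a quotient. This would give a nonscalar endomorphism. ∎

**Lemma 2.** *Let q be odd, ℓ ≠ 2, and U′ a line. Suppose that V = Θ^ε(U) is irreducible, and that V° is zero or irreducible for Sp(E′). If t_u has d eigenvalues on V, then*

$$\dim\operatorname{End}_G(V\otimes\Theta^+(U'))+\dim\operatorname{End}_G(V\otimes\Theta^-(U'))\le 1+d.$$

*Proof.* The left side is at most

$$\dim\operatorname{Hom}_G(k[E],\operatorname{End}_kV)=1+\dim\operatorname{End}_{G_u}V.$$

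So it suffices to show that the eigenspaces of t_u other than V° are irreducible under the stabilizer G_u.

Write U = ⟨a⟩ ⊥ U₀. The span of the δ_f with f(u) = a maps onto the ψ(N(a))-eigenspace. This map factors through 𝓗 ⊗ Θ^ε(U₀)°, where 𝓗 is an irreducible Heisenberg module for Q_u, of dimension qⁿ⁻¹. The second factor, omitted if U₀ = 0, is irreducible with trivial Q_u-action. Hence the product is irreducible. ∎

**Lemma 3.** *The following products are reducible in characteristic 0, and hence so are their reductions:*

*(a) Θ^ε(U) ⊗ Θ^{ε′}(U′), for q = 5 and non-isometric lines U, U′;*

*(b) Θ⁺(U) ⊗ Θ⁻(U′), for q = 3 and two planes U, U′.*

*Proof.* The product is the χ-eigenspace of O(U)×O(U′) on ω_{U⊥U′}, for a linear character χ. It is reducible if the character induced from χ to O(U⊥U′) is reducible and all its constituents occur in ω_{U⊥U′}.

In (a), O(U⊥U′) is dihedral of order 12, and the induced character has degree 3. A surjective f has a regular orbit, so all constituents occur.

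In (b), O(U⊥U′) = O₄⁺(3) ≅ W(F₄) has irreducible degrees at most 16, and the induced character has degree 18. Each constituent has an O(U)-fixed vector. It therefore occurs, since O(U) is the stabilizer of any f with image U′. ∎

## 3. The Fourier relation

For a function F from E to a vector space, and y, y′ ∈ Y, put

$$\widehat F(v)=q^{-n}\sum_{w\in E}\psi(\langle w,v\rangle)F(w),\qquad Z_F(y,y')=\sum_{x\in X}\psi(-y'(x))F(y+x).$$

The first transform is an involution. The second is the finite Zak transform. Orthogonality of characters gives

$$Z_{\widehat F}(y,y')=Z_F(y',y).\tag{3}$$

Now let F: E → End_k(V) be G-equivariant. Conjugating by the t_x shows that Z_F(y,y′) has weight yy′, meaning that it maps V_β into V_{β+yy′}. For y ≠ 0, Fourier inversion shows that Z_F(y,y′) is qⁿ times the component of F(y) of that weight.

Fix linearly independent y₁, y₂ ∈ Y.

**Lemma 4.** *If F is equivariant and Z_F(y₁,y₂) = 0, then F is constant on E∖{0}.*

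*Proof.* By GL(X)-equivariance, Z_F vanishes on all independent pairs. Hence F(y+x) = F(y) whenever y ≠ 0 and y(x) = 0. By Witt's theorem, F(v) = F(v′) for every independent orthogonal pair v, v′. Such pairs connect E∖{0}. ∎

For even equivariant functions F, F′ with values in End_k(V) and End_k(W), define

$$z(F,F')=\sum_{v\in(E\setminus0)/\pm1}F(v)\otimes F'(v)\ \in\ \operatorname{End}_G(V\otimes W).$$

By Parseval's formula, its component of weight y₁y₂ under Q×1 is

$$q^{-n}\sum_{\{(y,y')\,:\,yy'=y_1y_2\}/\pm1}Z_F(y,y')\otimes Z_{F'}(y,-y').\tag{4}$$

If V⊗W is irreducible, then (4) vanishes. By unique factorization, the sum has two terms for q ≤ 3 and four terms for q = 5.

**Definition.** Let q ≤ 3. A module for Sp₂ₘ(q), m ≥ 0, *has sign* ε = ±1 if there are scalars κ_b (b ∈ F_q^×) such that

$$F_b(v)=t_v^b+\kappa_b\,\delta_{v,0}\qquad\text{satisfies}\qquad \widehat F_b=\varepsilon F_b.$$

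Write Z_b for the Zak transform of F_b. For m ≥ 1, the module and ε determine the κ_b. The trivial module has both signs, with κ_b = εq^m.

An irreducible kG-module has sign ε as soon as

$$Z_b(y_2,y_1)=\varepsilon Z_b(y_1,y_2)\quad\text{for all }b.\tag{5}$$

(This condition does not involve κ_b.) Indeed, by (3), Lemma 4 and Schur's lemma, $\widehat F_b-\varepsilon F_b$ is a constant scalar off 0. Choose κ_b to make that scalar zero. The difference is then a Fourier eigenfunction supported at 0, so it vanishes.

**Proposition 5.** *Let q ≤ 3, and let V, W be nontrivial with V⊗W irreducible. Then V has a sign ε, and W has sign −ε.*

*Proof.* By (4), for all b and c,

$$Z_b(y_1,y_2)\otimes Z_c(y_1,-y_2)+Z_b(y_2,y_1)\otimes Z_c(-y_2,y_1)=0.$$

All four factors are nonzero by Lemma 4. So (5) holds on V with a scalar ε independent of b, and on W with −ε⁻¹. Interchanging y₁ and y₂ by an element of GL(X) gives ε² = 1. ∎

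**Lemma 6.** *For q ≤ 3, equation (5) holds on Θ^ε(U).*

*Proof.* By (2), Z_b(y,y′)δ_f is qⁿγ_b times the sum of ψ(−N(a)/b)δ_{f+ya} over the a ∈ U with (f,a) + N(a)y = y′. For independent y, y′, these a are nonzero.

The map a ↦ a′ = −a/N(a) is a bijection onto the corresponding set for (y′,y). Since q ≤ 3, we have N(a′) = N(a). Finally, f + y′a′ = s_a(f + ya), where s_a is the reflection in a. ∎

We record three identities. First, if V has sign ε and y ≠ 0, then Z_b(y,0) = εZ_b(0,y) reads

$$q^ne_\beta t_y^be_\beta=\varepsilon(\kappa_b+S_b)e_\beta,\qquad S_b=\sum_{x\in X}\psi(b\beta(x)-y(x)).\tag{6}$$

Second, if ε = −1 and ℓ ≠ 2, then Z_b(0,0) = 0, so

$$\kappa_b=-g(b\beta)\quad\text{for every weight }\beta.\tag{7}$$

Third, let q be odd and y(x) = 1. Let r ∈ G act as −1 on ⟨x,y⟩ and as 1 on its orthogonal complement. Multiplying 2×2 matrices gives

$$t_x^{1/b}\,t_y^b\,t_x^{1/b}=r\,t_x^{-1/b}\,t_y^{-b}\,t_x^{-1/b}.$$

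Suppose that x is β-orthogonal to ker y, and put a = β(x). Then r preserves V_β, and

$$\psi(2a/b)\,e_\beta t_y^be_\beta=r\,\psi(-2a/b)\,e_\beta t_y^{-b}e_\beta.\tag{8}$$

In this situation S_b = g(bβ)ψ(−1/(4ab)) if a ≠ 0, and S_b = 0 if a = 0. Every x with β(x) ≠ 0 admits such a y.

## 4. The case q = 5

Suppose V⊗W is irreducible. On a nontrivial irreducible module, t_u has at least three eigenvalues, because a nonzero quadratic form in at least two variables takes at least three values on nonzero vectors. Put F_b(v) = t_v^b. By Lemma 4, Z₁(y,y′) and Z₋₁(y,y′) are linearly independent whenever y, y′ are.

We have Z_b(2y, y′/2) = Z₋_b(y,y′). In (4), take F = F_b and F′ = F₁. Apply to the second factor a functional that is 1 on Z₁(y₂,−y₁) and 0 on Z₋₁(y₂,−y₁). This gives scalars μ, ν, independent of b, such that on V

$$Z_b(y_2,y_1)=\mu Z_b(y_1,y_2)+\nu Z_{-b}(y_1,y_2).$$

Linear independence forces μ ≠ ±ν.

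By Lemma 4, $H_b=\widehat F_b-\mu F_b-\nu F_{-b}$ is scalar-valued and constant off 0. Also H_b(2v) = H₋_b(v). Taking Zak transforms at (0,y), with y ≠ 0, gives

$$q^ne_\beta t_y^be_\beta=(\kappa_b+\mu S_b+\nu S_{-b})e_\beta,$$

where the scalars κ_b = κ₋_b do not depend on β.

Insert this in (8), and let c = ±1 be an eigenvalue of r on V_β. Put ξ = ψ(1/b) and K = κ_b/g(bβ), noting that g(bβ) = g(−bβ) ≠ 0. We obtain

$$\xi^2(K+\mu\xi+\nu\xi^{-1})=c\,\xi^{-2}(K+\mu\xi^{-1}+\nu\xi)\qquad(a=1),$$

$$\xi^{-1}(K+\mu\xi^{3}+\nu\xi^{-3})=c\,\xi\,(K+\mu\xi^{-3}+\nu\xi^{3})\qquad(a=2).$$

Put ρ = ξ + ξ⁻¹, so that ρ² + ρ = 1. The two equations become

$$-K=\nu\rho+c(\nu-\mu)\quad(a=1),\qquad -K=-\mu\rho-\mu+c(\mu-\nu)\quad(a=2).$$

Suppose that weights β and β′ represent 1 and 2 respectively, and that g(bβ′) = ηg(bβ) with η = ±1 independent of b. Then (ν + ημ)ρ is independent of b. The values of ρ for b = 1, 2 are distinct, so ν = −ημ, a contradiction.

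Taking β′ = β excludes weights of rank at least 2. Taking β = y² and β′ = 2y² shows that only one class of rank one weights occurs.

We now use the local characterization of Weil modules in [GMST, §2]:

> Let q be odd and n ≥ 2. A nontrivial irreducible cross-characteristic module for Sp₂ₙ(q), whose weights have rank at most 1, and on which a long root subgroup has at most (q−1)/2 nontrivial characters, is an irreducible Weil module.

So V, and by symmetry W, is a Weil module. For ℓ = 2, the Weil modules are the reductions of the two modules Θ⁻(U). Tensor squares are reducible, so Lemma 3(a) leaves only Θ⁺(U) ⊗ Θ⁻(U) with ℓ ≠ 2.

Conversely, V = Θ⁺(U) is self-dual and has d = 3. On V⊗V, the identity, the flip and the rank one map defined by the invariant form are linearly independent. Lemma 2 gives End_G(V ⊗ Θ⁻(U)) = k, and Lemma 1 applies. This proves the theorem for q = 5.

## 5. Descent

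In this section q ≤ 3. For a function F on E, define a function on E′ by F^↓(v) = Σ_{c∈F_q} F(v+cu). Orthogonality of characters shows that this operation commutes with the Fourier transforms.

**Lemma 7.** *Let V have sign ε. Then V[0] has sign ε, with constants κ_b/q. For w ≠ 0, the following hold on V[w]:*

$$q\,t_w^b=q+\kappa_b,\qquad t_{v+w}=t_v\quad(v\in E'\cap w^\perp,\ v\notin\langle w\rangle).$$

*Proof.* Let w ∈ E′ be arbitrary. By (1), the restriction of F_b^↓(v) to V[w] equals

- q + κ_b, if v = 0;
- q t_v^b, if 0 ≠ v ⊥ w;
- 0, otherwise.

The case w = 0 gives the first claim. A Fourier eigenfunction supported on w^⊥ is invariant under translation by w, which gives the rest. ∎

For q = 3, equations (6) and (8) give the following on V_β, where ξ = ψ(a):

$$\xi\kappa_1+g(\beta)=r\,(\kappa_{-1}+\xi g(-\beta))\quad(a\ne0),\qquad \kappa_1=r\,\kappa_{-1}\quad(a=0).\tag{9}$$

Here g(−β) = ±g(β) ≠ 0, and ξ ≠ ±1 when a ≠ 0. So κ₁ and κ₋₁ are not both zero. This also holds for the trivial module.

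**Lemma 8.** *Let n ≥ 2, and let V be small and irreducible with sign ε. If V° ≠ 0, then V° is a small irreducible Sp(E′)-module with sign ε, and V° and ε determine V.*

*Proof.* Smallness is inherited, and the sign comes from Lemma 7. In particular, V° and ε determine the κ_b.

Let e be the averaging idempotent of Q_u. Then V° = eV is an irreducible e(kG)e-module, and this module determines V. So it suffices to show that e(kG)e acts through kSp(E′), by formulas depending only on ε and the κ_b.

Write H = ⟨u,y⟩ with y(u) = 1. Choose 0 ≠ u′ ∈ X∩E′, and j ∈ SL(⟨u,u′⟩) ≤ GL(X) interchanging ⟨u⟩ and ⟨u′⟩. The stabilizer of ⟨u⟩ has three double cosets, represented by 1, t_y and j. We treat its Levi factor and these representatives in turn.

- The Levi factor is generated by Sp(E′) and, if q = 3, by r. By (9), r acts on V° as κ₁/κ₋₁.
- The elements t_{y+x}, for x ∈ X, are Q_u-conjugate. So qⁿ e t_y e = eZ₁(y,0)e = εeZ₁(0,y)e. This acts as εκ₁, since u lies in the radical of every weight occurring in V°.
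- Let e′ be the averaging idempotent of ⟨t_{u′}⟩. The element j is a product of elements of Q_u and Q_{u′}, so it fixes ee′V pointwise. Hence eje acts on V° as e′. ∎

Repeat V ↦ V° as long as the symplectic group has rank at least 2 and V° ≠ 0. Call the last module the *core* of V. Since weights have rank at most 2, the core is either an Sp₂(q)-module or an Sp₄(q)-module all of whose weights are anisotropic of rank 2.

The core and ε determine V. In particular, a nontrivial V has a nontrivial core.

## 6. The case q = 3

**Lemma 9.** *Every irreducible kG-module with a sign is small.*

*Proof.* Suppose V[w] ≠ 0 with w ≠ 0. By Lemma 7, t_w acts on V[w] as a scalar ρ with ρ³ = 1, and κ_b = 3(ρ^b − 1). The κ_b are not both zero, so ρ ≠ 1.

If n ≥ 3, then Lemma 7 and the identity t_{v+w}t_{v−w} = t_v²t_w² give ρ = 1. So n = 2, and V has a hyperbolic weight β, with g(±β) = 3. Take ξ = ρ⁻¹ in (9). This gives 2 − ξ = ±(2ξ − 1), so ξ = ±1, a contradiction. ∎

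**Proposition 10.** *If ℓ ≠ 2, the nontrivial irreducible modules with sign ε are the three modules Θ^ε(U). If ℓ = 2, the nontrivial irreducible modules with a sign are the reductions of the three modules Θ⁻(U).*

*Proof.* **Sign −1, including ℓ = 2.** The three listed modules are irreducible, have sign −1 by Lemma 6, and have different weights. So it suffices to show that there are at most three nontrivial cores.

A core for SL₂(3) is one-dimensional. For ℓ = 2 this is automatic. For ℓ ≠ 2 it follows from (7), because the Gauss sums 3 and ±√−3 are distinct, so that transvections act as scalars. This allows two nontrivial cores.

Now let M be a core for Sp₄(3). Its weights form one orbit and satisfy g(±β) = −3. We have κ₁ = κ₋₁ = 3, by (7) if ℓ ≠ 2, and by (9) with both values of ξ if ℓ = 2. By (9), every reflection in O(β) acts as −1 on M_β. So M restricted to P is a multiple of an irreducible module that does not depend on M.

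Take nonzero x ∈ X and y ∈ Y with y(x) = 0, and put

$$T=\sum_{c\in\mathbb F_3}t_{y+cx}=\tfrac13\sum_{c\in\mathbb F_3}Z_1(y,cy).$$

If β is anisotropic, then β ± y² is not, since the discriminant changes. So Z₁(y,±y) = 0 on M, and T acts as −⅓Z₁(0,y) ∈ kQ.

The operator T is invertible on M: on the weight spaces for the Lagrangian ⟨x,y⟩, it acts by nonzero Gauss sums. Also t_y⁻¹T ∈ kP, by (1). So any P-homomorphism between two such cores commutes with t_y, and hence with G. There is therefore at most one such core.

**Sign +1, ℓ ≠ 2.** Let M be the Sp₄(3)-module reached during descent. Summing the relation $\widehat F_b=F_b$ over H gives, on M,

$$\sum_{0\ne v\in H}t_v^b=\sum_{0\ne v\in H^\perp}t_v^b\qquad(b=\pm1).$$

On the seven irreducible SL₂(3)-modules, these two central sums take the values (8ρ, 8ρ⁻¹), (−4ρ, −4ρ⁻¹) and (0,0), where ρ³ = 1. The seven pairs are distinct. So the restriction of M to SL(H)×SL(H^⊥) is a sum of modules S⊠S.

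Choose x₁ ∈ X∩H and x₂ ∈ X∩H^⊥, both nonzero. A transvection has simple eigenvalues on each S. Hence the weights with (β(x₁),β(x₂)) = (1,−1) have total multiplicity at most that of the weights with (β(x₁),β(x₂)) = (1,1). There are two anisotropic binary forms of the first kind and one of the second, all in one GL(X)-orbit. So not all weights of M are anisotropic of rank 2, and M° ≠ 0.

The core is therefore one of the four S on which a transvection has a fixed vector. So there are at most three nontrivial irreducible modules with sign +1, and every irreducible module with sign +1 has the weight 0. This weight has multiplicity one in Θ⁺(U). By Lemma 6, the three modules Θ⁺(U) are irreducible, and they exhaust the list. ∎

*Proof of the theorem for q = 3.* Suppose V⊗W is irreducible. If ℓ = 2, then by Propositions 5 and 10 both factors lift to complex modules of sign −1. The product of these lifts is reducible by Proposition 5, a contradiction. If ℓ ≠ 2, then Propositions 5 and 10 and Lemma 3(b) leave only the listed products.

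Conversely, let V = Θ^ε(U), and let U′ be a line. Let φ be a polynomial with φ(t_u) nonscalar on V, and put F(v) = φ(t_v). On V ⊗ Θ^ε(U′), the two terms of (4) for z(F,F₁) are equal by Lemma 6, and nonzero by Lemma 4. So z(F,F₁) is nonscalar.

Modulo scalars, the operators φ(t_u) form a space of dimension d − 1. Hence dim End_G(V ⊗ Θ^ε(U′)) ≥ d. By Lemmas 8, 2 and 1, V ⊗ Θ^{−ε}(U′) is irreducible. ∎

## 7. The case q = 2

Here U is the plane and ℓ ≠ 2. We drop U and b from the notation.

### 7.1 Small modules

A nontrivial small module, for n ≥ 2, has a weight of rank 2. Otherwise σ(x,x′) would act trivially for all x, x′ ∈ X, and these elements normally generate G. (For n = 2 they include odd elements of S₆.)

**Proposition 11.** *For n ≥ 3, L^ε is the unique nontrivial small irreducible module with sign ε. It has κ = −ε2ⁿ⁻¹.*

*Proof.* Let V be such a module, and β a weight of rank 2. Choose y nonzero on rad β, and put K = ker y.

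Consider a weight γ for the Lagrangian K + ⟨y⟩ that agrees with β on K. It has rank 2, so y ∈ K + rad γ. Therefore Σ_{x∈K} t_{y+x} acts on V_β as g(β|_K) = −2ⁿ⁻². The t_{y+x} are Q-conjugate, so (6) gives εκ = −2ⁿ⁻¹.

Suppose the core is an Sp₄(2)-module. Then transvections act as −1, and its constant is −2ε. The Fourier relation at v ≠ 0 reads (2 − 2ε)/4 = −ε. So ε = −1.

Suppose instead that the core is a module for Sp₂(2) = S₃. It has constant −ε and a weight with g = 0. By (7), ε = +1. The Fourier relation at 0 then says that the sum of the transpositions acts as zero. So the core is the two-dimensional module if ℓ ≠ 3, and the sign module if ℓ = 3.

This proves uniqueness. By Lemma 6, the module with sign −1 is Θ⁻. The module with sign +1 is the composition factor of Θ⁺ containing the weights of rank 2. Its core shows that it also contains the weights of rank 1, and the weight 0 if ℓ ≠ 3. If ℓ = 3, then (2) shows that δ₀ spans a trivial submodule of Θ⁺. In both cases the factor is L⁺. ∎

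### 7.2 Large modules

**Lemma 12.** *(a) If n ≥ 4, a large module with a sign has κ = 0.*

*(b) If a nonzero Sp₂ₘ(2)-module has sign ε and κ = 0, then ε = (−1)^m.*

*Proof.* (a) By Lemma 7 and (1), σ(w,v) = t_w on V[w] for all v ∈ (E′∩w^⊥)∖⟨w⟩. Choose two such vectors v, v′ that are orthogonal and independent modulo w. Then (1) gives t_w = t_w² = 1 on V[w]. So κ = 0.

(b) We may assume the module is irreducible. The case m = 0 is clear. For m = 1, ε = 1 would make the sum of the transpositions act as 1, whereas its eigenvalues are 0 and ±3.

Let m ≥ 2. If the module is large, apply F ↦ F^↓ along u and then along w. By Lemma 7, V[w] is an Sp₂ₘ₋₄(2)-module with sign ε and constant 0, so induction applies.

If the module is small, it is nontrivial because κ = 0. Proposition 11 forces m = 2. There is a weight of rank 2, and it has g ≠ 0. So ε = +1 by (7). ∎

To exclude large factors we use a second permutation module, k[E×E].

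**Proposition 13.** *If n ≥ 4 and V⊗W is irreducible, with V, W nontrivial, then both factors are small.*

*Proof.* Suppose W is large. Let V have sign ε and W have sign −ε. By Lemma 12, W has κ = 0 and −ε = (−1)ⁿ. The same lemma shows that V is small, so V = L^ε. Lemmas 7 and 12(b) give W[0] = 0.

*Step 1: a function of two vectors.* For a totally isotropic plane L, let e_L be the averaging idempotent of the unipotent radical of its stabilizer. For L = ⟨u,w⟩ with w ∈ E′, this radical is generated by t_u, t_w and the σ(u,v), σ(w,v) with v ∈ L^⊥. By Lemma 7 it fixes W[w] pointwise. Its fixed space lies in W[0] ⊕ W[w]. So e_L is the projection onto W[w].

Define Φ: E×E → End_k(W) by

$$\Phi(v,v')=\begin{cases}\sigma(v,v')+\varepsilon2^{n-1}e_{\langle v,v'\rangle}&v,v'\text{ independent and orthogonal},\\ 1&v,v'\text{ dependent, not both }0,\\ 1+\varepsilon2^n&v=v'=0,\\ 0&v\not\perp v'.\end{cases}$$

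This function is G-equivariant. It is invariant under GL₂(2) acting on pairs, because σ(v,v′) = t_v t_{v′} t_{v+v′}.

*Step 2: Φ has Fourier eigenvalue ε in its second variable.* This is clear when the first variable is 0. Otherwise we may take the first variable to be u. The function Φ(u,·) lives on u^⊥/⟨u⟩ ≅ E′, so we may use the Fourier transform 𝓕 of E′.

On W°, the transform of σ(u,·) at w is 2ⁿ⁻¹ times the projection onto W[w]. So on W° we have Φ(u,·) = (1 + ε𝓕)σ(u,·), as required.

By (1), the (−1)-eigenspace of t_u is a sum of nonzero spaces W_φ on which σ(u,v) = (−1)^{φ(v)}. Here φ is a quadratic form on E′ with polar form ⟨ , ⟩. On W_φ we have Φ(u,·) = (−1)^φ. This function has Fourier eigenvalue

$$\tau=2^{1-n}\sum_{v\in E'}(-1)^{\varphi(v)}=\pm1.$$

Let 𝓜 denote multiplication by (−1)^φ. Comparing kernels gives 𝓕𝓜𝓕 = τ𝓜𝓕𝓜.

Since κ = 0, the restriction of F^↓(v) to W_φ is t_v(1 − (−1)^{φ(v)}). This function is nonzero. It has eigenvalue −ε for 𝓕 and −1 for 𝓜. Applying the operator identity to it gives τ = ε, which completes the step.

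*Step 3: a homomorphism into End_k(W).* In k[E], take the basis

$$\delta_{(y,y')}=2^{-n}\sum_{x\in X}(-1)^{y'(x)}[y+x].$$

A direct check shows that the transvections in (2) act on this basis by the formulas (2) for the hyperbolic plane. Let U₄ be the orthogonal sum of two hyperbolic planes. As U₄ ≅ U⊥U, we get

$$k[E\times E]\cong\omega_{U_4}\cong\omega_U\otimes\omega_U.$$

The invariant tensor Σ[v,v′] ⊗ Φ(v,v′) equals Σ_f δ_f ⊗ Z_Φ(f). Here Z_Φ is the Zak transform in both variables, and f runs over Hom(X,U₄). The δ_f are orthonormal for an invariant form. So δ_f ↦ Z_Φ(f) is a G-homomorphism

$$B:\omega_U\otimes\omega_U\to\operatorname{End}_k(W).$$

By Step 2 and (3), Z_Φ(sf) = εZ_Φ(f) for the reflection s that interchanges the last two coordinates of U₄. The group GL₂(2) preserves Z_Φ and permutes the six nonsingular vectors of U₄ transitively. So the same equation holds for every reflection. Hence B factors through Θ^ε ⊗ Θ^ε.

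*Step 4: B factors through V⊗V.* Only the case ℓ = 3, ε = 1 needs an argument. Then n is odd, and

$$B(\delta_0\otimes\delta_0)=\sum_{x,x'\in X}\sigma(x,x')+2^n+6\cdot2^{n-1}\sum_{L\subseteq X}e_L.$$

On W_β the first sum equals 2^{2n−h}, where h is the even rank of the polar form of β. In characteristic 3 the total is therefore 1 − 1 + 0 = 0.

So B(δ₀⊗·) and B(·⊗δ₀) factor through V. They vanish, because Hom_G(V⊗W, W) = 0.

*Step 5: contradiction.* The module V is self-dual, as in the proof of Lemma 1. So

$$\operatorname{Hom}_G(V\otimes V,\operatorname{End}_kW)\cong\operatorname{End}_G(V\otimes W)=k.$$

Thus B is scalar-valued, and hence so is Φ. The operators Φ(u,v), for 0 ≠ v ∈ E′, are conjugate, so they must be equal. But on W_φ they take both values ±1. ∎

Propositions 5, 11 and 13 leave only the product L⁺ ⊗ L⁻.

### 7.3 Irreducibility of L⁺ ⊗ L⁻

For a subspace D ≤ Y of dimension at most 2, let β_D be the quadratic form on X that equals 1 exactly off the annihilator of D. Thus β_D is 0, y² or y² + ya + a², according as D is 0, ⟨y⟩ or ⟨y,a⟩.

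The module L⁺ has a basis of weight vectors δ_D⁺, permuted by GL(X), with D = 0 omitted if ℓ = 3. The module L⁻ has a basis of weight vectors δ_A⁻, indexed by the planes A ≤ Y. The stabilizer of A acts on δ_A⁻ by the sign character of GL(A) ≅ S₃.

Let θ ∈ End_G(L⁺⊗L⁻). Suppose θ has a nonzero matrix entry from δ_D⁺ ⊗ δ_A⁻ to δ_{D′}⁺ ⊗ δ_{A′}⁻, with A ≠ A′. Then

$$\beta_D+\beta_{D'}=\beta_A+\beta_{A'}.$$

We find h ∈ GL(Y) that stabilizes D and D′, acts as a transvection on A, and acts trivially on A′. Such an h acts on the two basis vectors by opposite signs, which is a contradiction.

**Case A∩A′ = 0.** The sum has rank 4, and U₄ contains exactly two anisotropic planes. So {D,D′} = {A,A′}, and h clearly exists.

**Case A = ⟨y,a⟩ and A′ = ⟨y,a′⟩.** The sum is p(p+y), where p = a + a′. So y is the sum of its two linear factors.

If D and D′ are both planes, they must meet in a line, and the same formula shows that this line is ⟨y⟩. If, say, dim D′ ≤ 1, then comparing polar forms gives D = ⟨p,y⟩, and then D′ = ⟨y⟩.

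So all four subspaces contain y. Take h(z) = z + λ(z)y, where λ(y) = λ(a′) = 0 and λ(a) = 1.

It follows that θ commutes with 1×Q. Being G-invariant, it commutes with all conjugates of 1×Q, and hence with 1×G. So θ is scalar, and L⁺ ⊗ L⁻ is irreducible by Lemma 1. This completes the proof of the theorem. ∎
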